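\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\providecommand{\cprod}[2]{\ensuremath{#1\rtimes_{#2}\mathbb{Z}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ttau}{\overline{\tau}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[The Trace Formula for Time-$t$ Automorphisms]{A Direct Proof of the Trace Formula for Time-$t$ Automorphisms of Mapping Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Itz\'a-Ortiz's theorem computing the $K$-groups, and the pairing with traces, of the crossed product of a mapping torus by a time-$t$ automorphism. Exchanging the order of two crossed products reduces the computation to the $K$-theory of a circle, and the factor $t$ in the trace formula is the length of that circle. Neither the Connes--Thom isomorphism nor Exel's winding number formula is needed. We also deduce the application to suspensions of Cantor minimal systems.
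\end{abstract}

\maketitle

\section*{Introduction}

Fix a unital C*-algebra $A$ together with an automorphism $\alpha$. We realize the {\em mapping torus} as
\[
  M_\alpha=\{f\in C_b(\R,A) \mid f(s+1)=\alpha(f(s))\text{ for all } s\in\R\};
\]
restriction to $[0,1]$ gives the usual picture. Its {\em time-$t$ automorphism} is then the translation $(\phi_tf)(s)=f(s+t)$. An $\alpha$-invariant normalized trace $\tau$ on $A$ gives the $\phi_t$-invariant trace
\[
  \ttau(f)=\int_0^1\tau(f(s))\,ds
\]
on $M_\alpha$. We extend an invariant trace to the crossed product by applying it to the zeroth Fourier coefficient. The extension and the induced map on $K_0$ keep the name of the trace.

The main theorem of Itz\'a-Ortiz's paper \cite[Theorem~1.12]{IO} says that, for every real $t$, both $K$-groups of $\cprod{M_\alpha}{\phi_t}$ are isomorphic to $K_0(M_\alpha)\oplus K_0(\cprod{A}{\alpha})$, and that the trace on $K_0$ becomes
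\[
  \ttau(x,y)=\ttau(x)+t\,\tau(y).
\]
His proof, the only one we know, rests on four results: the Pimsner--Voiculescu sequence \cite{PV}, Connes' isomorphism $K_1(M_\alpha)\cong K_0(\cprod{A}{\alpha})$ \cite{C}, Paschke's explicit description of it \cite{P2}, and Exel's formula \cite[Theorem~V.11]{E}, which converts the trace of a $K_0$-class into a winding number. Exel's formula carries the weight. It is applied both to $M_\alpha$ and to the mapping torus of $\phi_t$.

Of these four results we keep only the first, and we add the invariance of $K$-theory under passage to a full corner. Let $t\neq0$. The algebra $\cprod{M_\alpha}{\phi_t}$ has the $K$-theory of a crossed product $C_0(\R,A)\rtimes\Z^2$, in which one generator translates by $1$ and applies $\alpha$, and the other translates by $t$. If we cross by the second generator first, we obtain, up to a full corner, the $A$-valued functions on the circle $\R/t\Z$. The $K$-theory of this algebra has two summands, coming from an open arc and from the constant functions. Crossing by the remaining generator turns them into the $K$-theory of $M_\alpha$ and of $\cprod{A}{\alpha}$. All these maps are induced by $*$-homomorphisms, so traces can be compared on the algebras themselves. No boundary map is computed and nothing is differentiated. The isomorphism $K_1(M_\alpha)\cong K_0(\cprod{A}{\alpha})$ comes out as a by-product.

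The devices we use are classical. The commuting actions of $\Z$ and $t\Z$ on the line are the source of Rieffel's projections in rotation algebras \cite{R}, which is the case $A=\C$. Lemma~\ref{cutoff} is a concrete form of the Morita equivalence for free proper actions \cite{Gr}. Lemma~\ref{five} is the usual five lemma argument combined with Connes' matrix trick, in the spirit of the passage of Morita equivalence to crossed products in \cite{Co,CMW}. For commutative $A$, related constructions of Rieffel-type projections appear in the work of Packer \cite{Pa} (see also \cite{IO2}) and of Lin and Matui \cite[Section~6]{LM}. Our contribution is the observation that, after the exchange, both summands in the theorem are already present in the coefficient algebra.

There are two sections. Section~1 proves the theorem for all $A$, $\alpha$, $\tau$ and $t$. Section~2 derives from it the result of \cite{IO} on Elliott invariants. The entropy formula of \cite{IO} is independent of both and is not treated here.

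\section{$K$-groups and traces}

We write $K_*$ for the graded group $K_0\oplus K_1$. Beyond the basic properties of $K$-theory, this section relies on two standard theorems.

\begin{theorem}[Pimsner--Voiculescu \cite{PV}; see {\cite[10.2]{Black}}]\label{PV}
Each automorphism $\beta$ of a C*-algebra $R$ gives exact sequences
\[
 K_j(R)\xrightarrow{\id-\beta_*}K_j(R)\xrightarrow{\,i_*\,}K_j(\cprod{R}{\beta})
 \longrightarrow K_{1-j}(R)\xrightarrow{\id-\beta_*}K_{1-j}(R)
\]
for $j=0,1$, where $i$ is the inclusion. They are natural for equivariant $*$-homomorphisms.
\end{theorem}

\begin{theorem}[Full corners; \cite{Br}, {\cite[Proposition~1.2]{P1}}]\label{corner}
Suppose that $R$ has a countable approximate unit and that the projection $p\in R$ is full, that is, lies in no proper closed ideal. Then the inclusion $pRp\to R$ induces an isomorphism on $K_*$, and every projection in a matrix algebra over $R$ is Murray--von Neumann equivalent to one in a matrix algebra over $pRp$.
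\end{theorem}

The first theorem lets a direct sum decomposition pass to crossed products. In the next statement $U$ denotes the implementing unitary of each crossed product.

\begin{lemma}\label{five}
Let $\beta,\beta_1,\dots,\beta_n$ be automorphisms of C*-algebras $R,R_1,\dots,R_n$. Suppose that $*$-homomorphisms $\psi_k\colon R_k\to R$ and unitary multipliers $z_k$ of $R$ satisfy $\psi_k\circ\beta_k=\Ad z_k\circ\beta\circ\psi_k$, so that there are $*$-homomorphisms
\[
 \widehat\psi_k\colon\cprod{R_k}{\beta_k}\to\cprod{R}{\beta},\qquad
 \widehat\psi_k(aU^m)=\psi_k(a)(z_kU)^m .
\]
If $\sum_k(\psi_k)_*\colon\bigoplus_kK_*(R_k)\to K_*(R)$ is bijective, then so is $\sum_k(\widehat\psi_k)_*$.
\end{lemma}

\begin{proof}
The unitary $U'=\diag(z_1U,\dots,z_nU)$ differs from $\diag(U,\dots,U)$ by a unitary multiplier of $M_n(R)$. Hence $M_n(\cprod{R}{\beta})$ is the crossed product of $M_n(R)$ by $\Ad U'$. For this action $\diag(\psi_k)\colon\bigoplus_kR_k\to M_n(R)$ is equivariant, and the induced map of crossed products is $\diag(\widehat\psi_k)$. Apply Theorem~\ref{PV} and the five lemma.
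\end{proof}

Assume until the end of Proposition~\ref{split} that $t\ne0$. The algebra $C_b(\R,A)$ has two commuting automorphisms
\[
 (\gamma f)(s)=\alpha(f(s-1)),\qquad (\phi_tf)(s)=f(s+t).
\]
The fixed point algebra of $\gamma$ is $M_\alpha$, and that of $\phi_t$ is $P=C(\R/t\Z,A)$. We work inside $C_b(\R,A)\rtimes\Z^2$. Let $u$ and $v$ be the commuting unitaries implementing $\gamma$ and $\phi_t$, and let $E$ be the conditional expectation onto $C_b(\R,A)$ that extracts the coefficient of $u^0v^0$.

By amenability, crossed products of invariant subalgebras by subgroups of $\Z^2$ embed in this algebra. Thus $\cprod{M_\alpha}{\phi_t}$ is generated by $M_\alpha$ and $v$, while $\cprod{A}{\alpha}$ is generated by the constant functions and $u$. We also need the subalgebras
\[
 W_u=\cprod{C_0(\R,A)}{\gamma},\qquad W_v=\cprod{C_0(\R,A)}{\phi_t},\qquad W=C_0(\R,A)\rtimes\Z^2 .
\]
These three have a common countable approximate unit in $C_0(\R)$. The exchange described in the introduction is the identity
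\[
 \cprod{W_u}{\Ad v}=W=\cprod{W_v}{\Ad u}.
\]

\begin{definition}\label{pq}
Let $h\geq0$ be the continuous function on $\R$ whose square vanishes off $[0,\frac32]$, equals $1$ on $[\frac12,1]$, and is affine on $[0,\frac12]$ and on $[1,\frac32]$. Put $g(s)=h(s/t)$, so that
\begin{equation}\label{partition}
 \sum_{m\in\Z}\gamma^m(h^2)=1=\sum_{n\in\Z}\phi_t^n(g^2)
\end{equation}
pointwise. Define
\[
 p=\sum_{m\in\Z}hu^mh\in W_u,\qquad q=\sum_{n\in\Z}gv^ng\in W_v .
\]
\end{definition}

The last two sums are finite, because $h$ and $g$ have compact support.

\begin{lemma}\label{cutoff}
The element $p$ is a projection that commutes with $M_\alpha$ and is full in $W_u$ and in $W$. The map $f\mapsto fp$ is an isomorphism of $M_\alpha$ onto $pW_up$. There is a unitary $z\in W_u+\C1$, commuting with $M_\alpha$, such that $zv$ commutes with $p$.

The same statements hold with $(p,M_\alpha,W_u,z,v)$ replaced by $(q,P,W_v,w,u)$.
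\end{lemma}

\begin{proof}
The element $p$ is self-adjoint and lies in the subalgebra $N=\cprod{C_0(\R)}{\gamma}$ of $W_u$, which commutes with $M_\alpha$. For $f\in C_c(\R,A)$, let $f^\natural\in M_\alpha$ be the pointwise sum $\sum_m\gamma^m(f)$. Then
\[
 \sum_{m,k}hu^mfu^kh=\sum_{m,l}h\,\gamma^m(f)\,u^lh=f^\natural p .
\]
Taking $f=h^2$ gives $p^2=p$. Taking $f=hc\,\gamma^j(h)$, with $c\in C_0(\R,A)$, gives $p\,cu^jp\in M_\alpha p$. So the $*$-homomorphism $f\mapsto fp$ maps $M_\alpha$ onto $pW_up$. It is injective because $E(fp)^\natural=(h^2f)^\natural=f$.

If $e\in C_c(\R)$ is supported in an interval of length less than $1$, then $epe=e^2h^2$. The closed ideal generated by $p$ contains all these functions and their conjugates by powers of $u$, which have no common zero. It therefore contains $C_0(\R)$, and with it an approximate unit. This proves fullness.

Replacing $h$ by $h(\cdot+rt)$, for $0\le r\le1$, preserves (\ref{partition}) and gives a norm continuous path of projections in $N$ from $p$ to $vpv^*$. Hence $z(vpv^*)z^*=p$ for some unitary $z\in N+\C1$.

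For $q$, repeat the argument with $u$ and $v$ interchanged, and with $\phi_t$, $g$ and the length $|t|$ in place of $\gamma$, $h$ and the length $1$.
\end{proof}

By the lemma, $\Ad(zv)$ takes $fp$ to $\phi_t(f)p$ for $f\in M_\alpha$, and $\Ad(wu)$ takes $aq$ to $\alpha(a)q$ for $a\in A\subset P$. We obtain $*$-homomorphisms
\begin{align*}
 \rho&\colon\cprod{M_\alpha}{\phi_t}\to W, & \rho(fv^n)&=fp\,(zv)^n,\\
 \sigma&\colon\cprod{A}{\alpha}\to W, & \sigma(au^m)&=aq\,(wu)^m .
\end{align*}
Let $i\colon M_\alpha\to\cprod{M_\alpha}{\phi_t}$ be the inclusion.

\begin{proposition}\label{split}
The map $\rho_*$ is an isomorphism, and so is
\[
 i_*+\rho_*^{-1}\sigma_*\colon K_*(M_\alpha)\oplus K_*(\cprod{A}{\alpha})\longrightarrow K_*(\cprod{M_\alpha}{\phi_t}).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{cutoff} and Theorem~\ref{corner}, multiplication by $p$ and by $q$ induces isomorphisms
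\begin{equation}\label{corners}
 K_*(M_\alpha)\cong K_*(W_u),\qquad K_*(P)\cong K_*(W_v).
\end{equation}
Lemma~\ref{five}, applied to the first of these, shows that $\rho_*$ is bijective.

Let $J$ be the open interval with endpoints $t/2$ and $t$. Periodic extension identifies $C_0(J,A)$ with an ideal of $P$. The quotient consists of the $A$-valued functions on a closed arc, so the constants $A\subset P$ map to it by a homotopy equivalence. The six-term sequence of this ideal therefore splits, giving
\[
 K_*(P)=K_*(C_0(J,A))\oplus K_*(A).
\]
The function $g$ is $1$ on $J$ and $0$ on $J+nt$ for $n\neq0$. So, if $F$ is the periodic extension of $f\in C_0(J,A)$, then $Fq=\sum_nfv^ng=f$. Moreover, the inclusion $C_0(J,A)\subset C_0(\R,A)$ is a homotopy equivalence. By (\ref{corners}), the inclusion $C_0(\R,A)\subset W_v$ and the map $a\mapsto aq$ thus induce an isomorphism
\[
 K_*(C_0(\R,A))\oplus K_*(A)\cong K_*(W_v).
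\]

Apply Lemma~\ref{five} to these two maps, with $\beta=\Ad u$, $\beta_1=\gamma$, $\beta_2=\alpha$, $z_1=1$ and $z_2=w$. It shows that the inclusion $W_u\subset W$ and $\sigma$ induce an isomorphism
\[
 K_*(W_u)\oplus K_*(\cprod{A}{\alpha})\cong K_*(W).
\]
Since $\rho(i(f))=fp$, it follows from (\ref{corners}) that $\rho_*i_*+\sigma_*$ is bijective. Compose with $\rho_*^{-1}$.
\end{proof}

It remains to see what $\rho$ and $\sigma$ do to traces.

\begin{theorem}[{\cite[Theorem~1.12]{IO}}]\label{main}
For every unital C*-algebra $A$, every automorphism $\alpha$ of $A$ and every $t\in\R$, there are isomorphisms
\[
 K_0(\cprod{M_\alpha}{\phi_t})\cong K_0(M_\alpha)\oplus K_0(\cprod{A}{\alpha})\cong K_1(\cprod{M_\alpha}{\phi_t}).
\]
Under the first one $i_*x$ corresponds to $(x,0)$, and
\[
 \ttau(x,y)=\ttau(x)+t\,\tau(y)
\]
for all $x\in K_0(M_\alpha)$, all $y\in K_0(\cprod{A}{\alpha})$ and all $\alpha$-invariant normalized traces $\tau$ on $A$.
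\end{theorem}

\begin{proof}
Suppose first that $t\neq0$. Proposition~\ref{split} gives the isomorphism
\begin{equation}\label{iso}
 (x,y)\longmapsto i_*x+\operatorname{sgn}(t)\,\rho_*^{-1}\sigma_*y
\end{equation}
onto $K_0(\cprod{M_\alpha}{\phi_t})$, which does not depend on $\tau$. For positive $c\in W$ put
\[
 \Tr(c)=\int_\R\tau\bigl(E(c)(s)\bigr)\,ds\in[0,\infty].
\]
This is a trace: if $c\in W$ has Fourier coefficients $c_{m,n}$, then by invariance of $\tau$ and of Lebesgue measure both $\Tr(c^*c)$ and $\Tr(cc^*)$ equal $\sum_{m,n}\int_\R\tau(c_{m,n}(s)^*c_{m,n}(s))\,ds$. The projection $p$ is full and $\Tr(p)=\int h^2=1$. By Theorem~\ref{corner}, the bounded trace $\Tr|_{pWp}$ therefore defines a homomorphism $\Tr\colon K_0(W)\to\R$, which takes the class of any projection over $W$ to its trace.

We have $\rho(fv^n)\in W_uv^n$ and $\sigma(au^m)\in W_vu^m$. So $E$ kills these elements when the exponent is nonzero, while $E(fp)=h^2f$ and $E(aq)=g^2a$. By linearity and continuity,
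\[
 E(\rho(d))=h^2E(d),\qquad E(\sigma(b))=g^2E(b)
\]
for $d\in\cprod{M_\alpha}{\phi_t}$ and $b\in\cprod{A}{\alpha}$. The function $s\mapsto\tau(E(d)(s))$ has period $1$, and $E(b)$ is constant. For positive $d$ and $b$, integration and (\ref{partition}) give
\[
 \Tr(\rho(d))=\ttau(d),\qquad \Tr(\sigma(b))=|t|\,\tau(b).
\]
Hence $\ttau(\rho_*^{-1}\sigma_*y)=\Tr(\sigma_*y)=|t|\,\tau(y)$, which is the trace formula for (\ref{iso}).

Since $\phi_t$ is homotopic to the identity of $M_\alpha$, Theorem~\ref{PV} identifies the cokernel of $i_*$ in degree $j$ with $K_{1-j}(M_\alpha)$. Comparing with Proposition~\ref{split}, we get
\begin{equation}\label{connes}
 K_{1-j}(M_\alpha)\cong K_j(\cprod{A}{\alpha}),\qquad j=0,1,
\end{equation}
a statement in which $t$ no longer appears. Consequently
\[
 K_1(\cprod{M_\alpha}{\phi_t})\cong K_1(M_\alpha)\oplus K_1(\cprod{A}{\alpha})
 \cong K_0(\cprod{A}{\alpha})\oplus K_0(M_\alpha).
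\]

Finally let $t=0$, so that the crossed product is $C(S^1,M_\alpha)$. If $\ev$ is evaluation at a point of $S^1$, then its $K_j$-group is $i_*K_j(M_\alpha)\oplus\ker\ev_*$, where $i_*$ is injective and $\ker\ev_*\cong K_{1-j}(M_\alpha)$. Together with (\ref{connes}), this gives both isomorphisms. The trace on $C(S^1,M_\alpha)$ is the average of $\ttau\circ\ev$ over the points of the circle. All the evaluations are homotopic, so this trace vanishes on $\ker\ev_*$, as the formula requires.
\end{proof}

\section{Applications}

We now recover \cite[Theorem~3.3]{IO}, by a deduction that follows the one given there. Let $(X,S)$ be a Cantor minimal system. Its suspension $Y$ is the quotient of $X\times\R$ by $(x,s+1)\sim(Sx,s)$, with the flow $T^t[x,s]=[x,s+t]$. If $A=C(X)$ and $\alpha(f)=f\circ S$, then $M_\alpha=C(Y)$, and the two crossed products of Theorem~\ref{main} are $C^*(\Z,X,S)$ and $C^*(\Z,Y,T^t)$. The {\em Elliott invariant} consists of the ordered group $K_0$ with the class of the unit, the group $K_1$, the simplex of normalized traces, and the pairing of traces with $K_0$.

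As in \cite{IO}, two further results are needed. Giordano, Putnam and Skau \cite[Theorem~2.1]{GPS} showed that two Cantor minimal systems are strongly orbit equivalent exactly when their crossed products are isomorphic. Phillips \cite[Theorem~4.5]{Ph} showed that, for a minimal homeomorphism of an infinite compact metric space of finite covering dimension, a $K_0$-class of the crossed product is the class of a projection whenever all normalized traces are strictly positive on it.

\begin{theorem}[{\cite[Theorem~3.3]{IO}}]
Let $(Y_1,T_1)$ and $(Y_2,T_2)$ be the suspension flows of two strongly orbit equivalent Cantor minimal systems, and let $t\in\R$. Assume, for $k=1,2$, that $T_k^t$ is minimal and that each $T_k^t$-invariant Borel probability measure is invariant under the whole flow $T_k$. Then the Elliott invariants of $C^*(\Z,Y_1,T_1^t)$ and $C^*(\Z,Y_2,T_2^t)$ are isomorphic.
\end{theorem}

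\begin{proof}
Drop the index, and put $B=C^*(\Z,X,S)$ and $D=C^*(\Z,Y,T^t)$. By \cite{GPS}, it is enough to describe the invariant of $D$ in terms of $t$ and the algebra $B$.

Both $S$ and $T^t$ are minimal homeomorphisms of infinite spaces. So $B$ and $D$ are simple, and their normalized traces correspond to invariant probability measures. A flow-invariant measure on $Y$ lifts to a translation-invariant Radon measure on $X\times\R$. The lift has the form $\mu\times ds$, and such a product descends to $Y$ exactly when $\mu$ is $S$-invariant. By the hypothesis on measures, $\tau\mapsto\ttau$ is therefore a continuous affine bijection, hence a homeomorphism, from the trace simplex of $B$ onto that of $D$.

Evaluation at $0$ embeds $K_0(M_\alpha)$ in $K_0(A)=C(X,\Z)$, since its kernel $C_0((0,1),A)$ has $K_0$-group $K_1(A)=0$. The image consists of $S$-invariant functions, because $\ev_0$ is homotopic to $\ev_1=\alpha\circ\ev_0$. By minimality, $K_0(M_\alpha)=\Z[1]$. Theorem~\ref{main} now gives
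\[
 K_0(D)\cong\Z\oplus K_0(B)\cong K_1(D),\qquad [1]=(1,0),\qquad \ttau(n,y)=n+t\,\tau(y).
\]
Traces on the simple algebra $D$ are faithful. Together with \cite{Ph}, this shows that a nonzero class $(n,y)$ is positive exactly when $n+t\,\tau(y)>0$ for every normalized trace $\tau$ on $B$. All of these data are determined by $B$ and $t$.
\end{proof}

\end{document}
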